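\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cspan}{\overline{span}}

\begin{document}
\title{Tensor products of $SAW^*$-algebras remember their factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a C*-tensor product of $n$ $SAW^*$-algebras has no quotient which is a C*-tensor product of $n+1$ infinite dimensional C*-algebras. The case $n=1$ is a theorem of Ghasemi. For simple unital $SAW^*$-algebras we prove unique factorization up to stable isomorphism. We also show that every automorphism of a minimal tensor power of the Calkin algebra is, up to an inner automorphism and a permutation of the factors, a tensor product of automorphisms. The first step is a proof that all $SAW^*$-algebras are Grothendieck spaces.
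\end{abstract}
\maketitle

\section{Introduction}

Ozawa and Popa \cite{OP} proved that for a large class of prime II$_1$ factors the terms of a finite tensor product can be recovered from the product. We prove results of this kind for the $SAW^*$-algebras of Pedersen \cite{Ped}. A C*-algebra $A$ belongs to this class if whenever $x,y\in A_+$ and $xy=0$, some $e\in A_+$ satisfies $ex=x$ and $ey=0$. By functional calculus $e$ may be taken to be a contraction. Von Neumann algebras, coronas of $\sigma$-unital C*-algebras and ultraproducts of unital C*-algebras over free ultrafilters on $\NN$ are examples (see \cite{Ped,FH}).

Answering a question of Wassermann about the Calkin algebra $\cQ$, Ghasemi \cite{Gh} proved that an $SAW^*$-algebra cannot be mapped onto a C*-tensor product of two infinite dimensional C*-algebras. Kania \cite{Ka} obtained non-factorizability for C*-algebras which are \emph{Grothendieck spaces}, meaning that weak*-null sequences in the dual are weakly null. He left open whether $SAW^*$-algebras are Grothendieck spaces, as the commutative ones are \cite{Se}. Both theorems concern a single algebra. For commutative algebras the work of van Douwen \cite{vD} and Farah \cite{Fdim} goes further: a continuous map from a product of compact spaces to a sub-Stonean space depends piecewise on one coordinate, and this allows one to count the factors of a product. Ghasemi asked for a noncommutative analogue, in order to study isomorphisms between tensor powers of $\cQ$ and of ultrapowers. The lack of such a tool for coronas is discussed again in the last section of \cite{VY}.

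We first show that every $SAW^*$-algebra is a Grothendieck space (Theorem \ref{groth}). We then prove that if $A_1,\dots,A_n$ are $SAW^*$-algebras, $B_1,\dots,B_m$ are infinite dimensional, and some C*-tensor product of the $A_i$ maps onto some C*-tensor product of the $B_j$, then $m\le n$ (Theorem \ref{count}). This bound is optimal, and nothing else is assumed about the algebras or the norms. If the $A_i$ are simple, unital and infinite dimensional, every factorization of their minimal tensor product is obtained, up to stable isomorphism, by grouping the $A_i$ (Theorem \ref{unique}). For a smaller class, which contains $\cQ$ and the ultrapowers of unital purely infinite simple algebras, the isomorphism itself splits as a tensor product (Theorem \ref{split}). In particular
\[
\Out(\cQ^{\otimes n})\cong\Out(\cQ)^n\rtimes\mathfrak S_n .
\]

The idea of using the Grothendieck property in this subject is Kania's. Lemma \ref{random} is a qualitative relative of Lata{\l}a's estimates for Gaussian chaoses \cite{La}, and the end of the proof of Theorem \ref{count} adapts the reduction criterion for separable states \cite{HH}. The last two sections follow the pattern of intertwining and splitting in \cite{OP,GK}, although no result of these papers is used.

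The symbol $\otimes$ between C*-algebras denotes the minimal tensor product. A sequence $(x_k)$ is \emph{orthogonal} if $x_k^*x_l=x_kx_l^*=0$ for $k\ne l$. Besides standard material (see \cite{Bl}) we use three facts.
\begin{itemize}
\item (Pfitzner \cite{Pf}) A bounded set $W\subseteq A^*$ is relatively weakly compact if and only if $\sup_{\omega\in W}|\omega(x_k)|\to0$ for every orthogonal sequence of self-adjoint contractions in $A$.
\item (Phillips' lemma) If $\mu_k$ are bounded finitely additive measures on the power set of $\NN$ and $\mu_k(S)\to0$ for every $S$, then $\sum_l|\mu_k(\{l\})|\to0$.
\item (Akemann \cite{Ak}) A bounded sequence in a von Neumann algebra $M$ which tends to $0$ $*$-strongly tends to $0$ uniformly on weakly compact subsets of $M_*$.
\end{itemize}

\section{$SAW^*$-algebras are Grothendieck spaces}

For $x\in A_+$ let $x^\perp=\{u\in A:ux=xu=0\}$. Define the projection $[x]\in A^{**}$ by requiring that $1-[x]$ be the limit of an approximate unit of $x^\perp$. It dominates the support projection $s(x)$ and plays the role of its closure.

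\begin{lemma}\label{closure}
Let $A$ be an $SAW^*$-algebra and $x,y\in A_+$.
\begin{enumerate}
\item If $e\in A_+$ and $ex=x$, then $e[x]=[x]$.
\item If $xy=0$, then $[x+y]=[x]+[y]$.
\item For each positive $\nu\in A^*$ there is $e\in A$ with $e\ge[x]$ and $\nu(e-[x])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $u\in A_+$ we have $(1-e)u(1-e)\in x^\perp$, so $u^{1/2}(1-e)[x]=0$. Let $u$ run through an approximate unit.

(2) Take $e\in A_+$ with $ex=x$ and $ey=0$. Then $e[x]=[x]$ and $e[y]=0$, so $[x]$ and $[y]$ are orthogonal subprojections of $[x+y]$. If $u\in x^\perp$ and $u'\in y^\perp$, then $z=ue+u'(1-e)$ satisfies $z(x+y)=0$, and hence $z[x+y]=0$. Along approximate units of $x^\perp$ and $y^\perp$ these elements $z$ converge to $1-[x]-[y]$.

(3) Choose a positive $u\in x^\perp$ with $\nu(s(u))=\nu(1-[x])$, and a positive contraction $e$ with $ex=x$ and $eu=0$. By (1), $0\le e-[x]\le1-[x]-s(u)$.
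\end{proof}

\begin{theorem}\label{groth}
Every $SAW^*$-algebra is a Grothendieck space.
\end{theorem}

\begin{proof}
Suppose that $(\omega_k)$ is weak*-null but not weakly null in $A^*$. Then it is not relatively weakly compact. By Pfitzner's theorem, after passing to a subsequence there are $\delta>0$ and orthogonal positive contractions $x_k$ with $|\omega_k(x_k)|>\delta$. Choose a positive functional $\nu$ dominating a positive multiple of each Jordan component of each $\omega_k$. Lemma \ref{closure}(3) shows that $\omega_k([x])\to0$ for every $x\in A_+$.

For $t>0$, Lemma \ref{closure}(1) gives $1_{(t,1]}(x_k)\le[(x_k-t)_+]\le1_{[t,1]}(x_k)$, and $\nu$ agrees on these projections for all but countably many $t$. Since $x_k=\int_0^11_{(t,1]}(x_k)\,dt$, there is $y_k=(x_k-t_k)_+$ with $|\omega_k([y_k])|>\delta$. By Lemma \ref{closure}(2),
\[
\mu_k(S)=\omega_k\Big(\Big[\sum_{l\in S}2^{-l}y_l\Big]\Big)
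\]
defines bounded finitely additive measures. They tend to zero on every $S\subseteq\NN$, while $|\mu_k(\{k\})|>\delta$. This contradicts Phillips' lemma.
\end{proof}

\section{A product of $n$ $SAW^*$-algebras has at most $n$ factors}

\begin{lemma}\label{basic}
Let $(\omega_k)$ be a bounded sequence of normal functionals on a von Neumann algebra $M$.
\begin{enumerate}
\item If $\omega_k\to0$ pointwise on a Grothendieck C*-subalgebra $A$, then the same holds on the weak closure of $A$.
\item If $\omega_k\to0$ pointwise on $M$, then $\omega_k(x_k)\to0$ for every bounded orthogonal sequence $(x_k)$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the weak closure is a normal quotient of $A^{**}$. For (2), apply Phillips' lemma to $\mu_k(S)=\omega_k(\sum_{l\in S}x_l)$.
\end{proof}

Let $\cH=H_1\otimes\dots\otimes H_m$. For $\zeta\in\cH$ and $\omega\in\BB(\cH)_*$ put
\[
|\zeta|_\otimes=\sup|\langle\zeta,\xi_1\otimes\dots\otimes\xi_m\rangle|,\qquad
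|\omega|_\otimes=\sup|\omega(b_1\otimes\dots\otimes b_m)|,
\]
where $\xi_j$ and $b_j$ range over the unit balls of $H_j$ and $\BB(H_j)$. A bounded sequence $(\omega_k)$ in $\BB(\cH)_*$ is \emph{negligible} if $|\omega_k|_\otimes\to0$. A von Neumann algebra on $\cH$ is \emph{tame} if every negligible sequence tends to zero pointwise on it. By Lemma \ref{basic}(1), $A''$ is tame whenever $A$ is a Grothendieck unital C*-subalgebra of $\BB(H_1)\otimes\dots\otimes\BB(H_m)$.

\begin{lemma}\label{uniform}
Let $M$ be tame and either abelian or properly infinite. For each $\eps>0$ there is $\Lambda$ such that
\[
\|\omega|_M\|\le\eps\|\omega\|+\Lambda|\omega|_\otimes\qquad(\omega\in\BB(\cH)_*).
\]
\end{lemma}

\begin{proof}
Otherwise there is a negligible sequence with $\|\omega_k\|=1$ and $\|\omega_k|_M\|>\eps$. If the $b_k$ are elementary tensors of contractions, then $\omega_k(\,\cdot\,b_k)$ is negligible, so $\omega_k(sb_k)\to0$ for $s\in M$. Thus $\omega_k(s\,\cdot\,)$ is negligible. Repeating the argument on the other side, so is $\omega_k(s\cdot t)$ for $s,t\in M$.

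If $M$ is properly infinite, take isometries $s_l\in M$ with orthogonal ranges and choose $k_l$ so that $\omega_l'=\omega_{k_l}(s_l^*\cdot s_l)$ is negligible. Since $\omega'_l$ has norm greater than $\eps$ on $s_lMs_l^*$, this contradicts Lemma \ref{basic}(2).

Let $M$ be abelian. For projections $e\in M$ define, along a free ultrafilter,
\[
\kappa(e)=\lim_k\|\omega_k|_{eM}\|,\qquad\mu(e)=\lim_k\|\omega_k(e\cdot e)\|.
\]
Then $\mu$ is superadditive, $\mu(1)=1$ and $\kappa(1)\ge\eps$. On the join of their supports, the $\omega_k|_M$ form a weakly null sequence in $L^1$ of a probability space. Such a sequence is uniformly integrable and tends to zero on each atom. Hence $\kappa$ is a normal atomless measure.

Starting with $g_0=1$, split $g_{l-1}=g_l+e_l$ so that $\kappa(g_l)=\kappa(e_l)$ and $\mu(g_l)\le\mu(e_l)$. The $e_l$ are orthogonal, $\kappa(e_l)\ge2^{-l}\eps$, and $\mu(e_l)\le\mu(g_{l-1})\le2^{1-l}$. For suitable $k_l$ the functionals $2^l\omega_{k_l}(e_l\cdot e_l)$ have norm at most $3$, form a negligible sequence, and have norm greater than $\eps/2$ on $e_lM$. This again contradicts Lemma \ref{basic}(2).
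\end{proof}

For a family $T=(T_1,\dots,T_r)$ in $\cH$, let $|T|_j$ be the value of $|\cdot|_\otimes$ at $\sum_\alpha T_\alpha\otimes\delta_\alpha\in\cH\otimes\CC^r$, where $H_j\otimes\CC^r$ is regarded as the $j$-th factor. Below, the $z_\alpha$ are independent and uniformly distributed on the unit circle.

\begin{lemma}\label{random}
For all $m$ and $\delta>0$ there is $\delta'>0$ such that $\sum\|T_\alpha\|^2\le1$ and $\EE|\sum z_\alpha T_\alpha|_\otimes\ge\delta$ imply $\max_j|T|_j>\delta'$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being the Cauchy--Schwarz inequality. Put $X=\sum z_\alpha T_\alpha$ and $H'=H_2\otimes\dots\otimes H_m$. Let $\rho$ and $\rho'$ be the densities of the restrictions of $\sum\langle\,\cdot\,T_\alpha,T_\alpha\rangle$ to $\BB(H_1)$ and $\BB(H')$. Define $\gamma$ by $(2\gamma)^{1/4}=\delta/3$, and let $p,p'$ be the spectral projections of $\rho,\rho'$ for $(\gamma,1]$. Write
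\[
X=(p\otimes1)X+(p^\perp\otimes p')X+(p^\perp\otimes p'^\perp)X=X_1+X_2+X_3 .
\]
Regard $x_\alpha=(p^\perp\otimes p'^\perp)T_\alpha$ as a Hilbert--Schmidt operator from $\overline{H'}$ to $H_1$. Both $\sum x_\alpha^*x_\alpha$ and $\sum x_\alpha x_\alpha^*$ have norm at most $\gamma$ and trace at most $1$. Expanding the fourth moment gives
\[
\EE|X_3|_\otimes^4\le\EE\Tr\big((X_3^*X_3)^2\big)
\le\Tr\Big(\big(\textstyle\sum x_\alpha^*x_\alpha\big)^2\Big)+\Tr\Big(\big(\sum x_\alpha x_\alpha^*\big)^2\Big)\le2\gamma .
\]
So $\EE|X_1|_\otimes\ge\delta/3$ or $\EE|X_2|_\otimes\ge\delta/3$.

For a product unit vector $\xi\in H'$ we have $\gamma\|p'\xi\|^2\le\langle\rho'\xi,\xi\rangle\le|T|_1^2$. Hence $\EE|X_2|_\otimes\le\gamma^{-1/2}|T|_1$, which settles the second case. In the first case, $p$ has rank at most $1/\gamma$. Contracting the first leg of $T$ with a suitable member of an orthonormal basis of $pH_1$ gives a family $T'$ in $H'$ with $\EE|\sum z_\alpha T'_\alpha|_\otimes\ge\gamma\delta/3$. Since $|T|_j\ge|T'|_j$ for $j\ge2$, the inductive hypothesis applies.
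\end{proof}

In the next lemma $R_1,\dots,R_m$ are arbitrary Hilbert spaces, and $|\cdot|_\otimes$ and $|\cdot|_j$ refer to the factors $H_j\otimes R_j$.

\begin{lemma}\label{step}
Let $N$ be a tame abelian von Neumann algebra on $\cH$ and $\delta>0$. There is $\delta'>0$, depending only on $N$ and $\delta$, with the following property. If $\zeta\in\bigotimes_j(H_j\otimes R_j)$ is a unit vector with $|\zeta|_\otimes>\delta$, and $a_1,\dots,a_r\in N$ satisfy $\sum a_\alpha^*a_\alpha=1$, then $|(a_\alpha\zeta)_\alpha|_j>\delta'$ for some $j$.
\end{lemma}

\begin{proof}
Choose a product unit vector $\zeta_0$ with $|\langle\zeta_0,\zeta\rangle|>\delta$. Put $g=\sum z_\alpha a_\alpha$, $t=6/\delta$ and $g'=g1_{[0,t]}(|g|)$. As $N$ is abelian, $\EE|g|^2=1$ and $\EE|g|^4\le2$, so $\EE|g-g'|^2\le2/t^2$. The functional $\omega=\langle\,\cdot\,\zeta_0,g\zeta\rangle$ on $\BB(\cH)$ satisfies $\|\omega\|\le\|g\zeta\|$ and $|\omega|_\otimes\le|g\zeta|_\otimes$. Lemma \ref{uniform} with $\eps=\delta/(4t)$ gives
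\[
\delta<|\EE\langle g\zeta_0,g\zeta\rangle|\le\frac{\sqrt2}{t}+\EE|\omega(g')|\le\frac\delta2+t\Lambda\,\EE|g\zeta|_\otimes .
\]
Now apply Lemma \ref{random}.
\end{proof}

Informally, a measurement in a tame abelian algebra affects only one coordinate. If $m>n$, then $n$ such measurements miss a coordinate, and this is what we contradict.

\begin{theorem}\label{count}
Suppose that each of $A_1,\dots,A_n$ is an $SAW^*$-algebra or a unital Grothendieck C*-algebra, and that $B_1,\dots,B_m$ are infinite dimensional C*-algebras. If there is a $*$-homomorphism from a C*-completion of $A_1\odot\dots\odot A_n$ onto a C*-completion of $B_1\odot\dots\odot B_m$, then $m\le n$.
\end{theorem}

\begin{proof}
Each $A_i$ is Grothendieck, and each countable subset of $A_i$ has a local unit, that is, a positive contraction in $A_i$ acting on it as the identity. (For an $SAW^*$-algebra take $y=0$ in the definition.) We use only these two properties, and both pass to quotients. Assume $m>n$.

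\emph{Step 1: a separable representation.} Represent each $B_j$ on a space $H_j$ in one of two ways:
\begin{enumerate}
\item[(a)] irreducibly, with $H_j$ infinite dimensional;
\item[(b)] as a direct sum of inequivalent irreducible representations on finite dimensional spaces $H_{j,l}$, $l\in\NN$.
\end{enumerate}
This is possible since $B_j$ is infinite dimensional. Fix orthonormal vectors $\xi_{j,l}\in H_j$, $l\in\NN$, with $\xi_{j,l}\in H_{j,l}$ in case (b). Replacing all algebras by their images, we obtain commuting nondegenerate algebras $A_i$ on $\bigotimes H_j$ with $\cspan A_1\cdots A_n=\bigotimes B_j$. Choose positive contractions $u_i\in A_i$ fixing all the vectors $\xi_{1,l_1}\otimes\dots\otimes\xi_{m,l_m}$.

A countable closing-off argument gives separable C*-subalgebras $A_i^0\ni u_i$ and $B_j^0$, and separable $B_j^0$-invariant subspaces $H_j^0$ containing the $\xi_{j,l}$, such that
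\[
D^0:=\cspan A_1^0\cdots A_n^0=\textstyle\bigotimes_jB_j^0
\]
and the action of $B_j^0$ on $H_j^0$ still satisfies (a) or (b). The space $\cH^0=\bigotimes H_j^0=\overline{D^0\cH^0}$ is invariant under each $A_i^0$. Let $M_i$ be the von Neumann algebra generated by $A_i^0$ on $\cH^0$. It lies in the weak closure of $D^0$.

A local unit $e_l\in A_l$ for $A_l^0$ acts as the identity on $\cH^0$. So $a\in A_i$ has the same compression to $\cH^0$ as $a\prod_{l\ne i}e_l$, and this compression lies in $\bigotimes\BB(H_j^0)$. By Lemma \ref{basic}(1), $M_i$ is tame. From now on we work on $\cH^0$.

\emph{Step 2: partitions.} Let $(x_{i,t})_t$ be dense in the self-adjoint part of $A_i^0$. Choose successively finer finite partitions of unity $\mathcal P_{i,s}$, $s\in\NN$, into projections of $M_i$, such that
\[
\dist(qx_{i,t}q,\CC q)\le1/s\qquad(q\in\mathcal P_{i,s},\ t\le s).
\]
To do so, start with $1_{\{1\}}(u_i)$ and its complement, and repeatedly cut each projection $q$ by spectral projections of $qx_{i,t}q$. For each $i$ these partitions generate a tame abelian algebra $N_i$. Put $\delta_0=1/2$, let $\delta_i$ be given by Lemma \ref{step} for $N_i$ and $\delta_{i-1}$, and fix an integer $k>\delta_n^{-2}$. With $(\eta_l)$ an orthonormal basis of $\CC^k$, put
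\[
\zeta=\bigotimes_{j=1}^m\Big(k^{-1/2}\sum_{l=1}^k\xi_{j,l}\otimes\eta_l\Big)\in\bigotimes_{j=1}^m(H_j^0\otimes\CC^k).
\]

For $\mathbf s\in\NN^n$ let $\mathcal P_{\mathbf s}$ consist of the products $q=q_1\cdots q_n$ with $q_i\in\mathcal P_{i,s_i}$ and $q\zeta\ne0$. Let $\lambda_q$ be the state given by $q\zeta/\|q\zeta\|$. For $d\in D^0$ we have
\begin{equation}\label{scalar}
\max_{q\in\mathcal P_{\mathbf s}}\|qdq-\lambda_q(d)q\|\to0\quad\text{as }\min\mathbf s\to\infty,
\end{equation}
because $qa_1\cdots a_nq=\prod q_ia_iq_i$ for $a_i\in A_i^0$. This also holds for $d\in B_j^0$, acting on the $j$-th leg, since $u=u_1\cdots u_n$ satisfies $qu=q$ and $ud\in D^0$.

Define density operators $\rho_j^{\mathbf s}$ on $H_j^0\otimes\CC^k$ by
\[
\Tr(\rho_j^{\mathbf s}y)=\sum_{q\in\mathcal P_{\mathbf s}}\langle yq\zeta,q\zeta\rangle .
\]
Each restricts to the normalized trace on $1\otimes\mathbb M_k$. Let $\rho_j=\lim_{s_1}\cdots\lim_{s_n}\rho_j^{\mathbf s}$, the limits being weak limits of Hilbert--Schmidt operators along a free ultrafilter.

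\emph{Step 3: some $\rho_j$ has norm at least $\delta_n^2$.} Let $\mu_1,\dots,\mu_n$ be finitely supported probability measures on $\NN$. Apply Lemma \ref{step} to $\zeta$ and the family $\mu_1(s)^{1/2}q$, where $q\in\mathcal P_{1,s}$. Attach the new space $\CC^r$ to the coordinate given by the lemma, and continue with the resulting unit vector and $\mu_2$, and so on. After $n$ steps we have a unit vector $\zeta'$ with $|\zeta'|_\otimes>\delta_n$. As $m>n$, nothing was attached to some coordinate $j$. The density of $\zeta'$ on this coordinate is
\[
\rho_j^\mu=\sum_{\mathbf s}\mu_1(s_1)\cdots\mu_n(s_n)\rho_j^{\mathbf s},
\]
and therefore $\|\rho_j^\mu\|\ge|\zeta'|_\otimes^2>\delta_n^2$. By Mazur's theorem, applied to one limit at a time, we can choose $\mu_1$, then $\mu_2$, and so on, so that $(\rho_j^\mu)_{j\le m}$ is arbitrarily close to $(\rho_j)_{j\le m}$ in Hilbert--Schmidt norm. This proves the assertion.

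\emph{Step 4: every $\rho_j$ has norm at most $1/k$.} In case (b), the projections $P_l$ onto $H_{j,l}$ commute with all $q\in\mathcal P_{\mathbf s}$. For each $l\le k$ some element of $B_j^0$ agrees with $P_l$ on $H_{j,1}\oplus\dots\oplus H_{j,k}$. By \eqref{scalar}, if $\min\mathbf s$ is large then for each $q\in\mathcal P_{\mathbf s}$ only one of the vectors $qP_l\zeta$ is nonzero. So $\rho_j^{\mathbf s}$ is block diagonal with respect to $(\eta_l)$, and each block has trace $1/k$.

In case (a), let $x\in H_j^0\otimes\CC^k$ be a unit vector and $p_x$ the projection onto $\CC x$. Choose a finite dimensional $F\subseteq H_j^0$ with $x\in F\otimes\CC^k$. By Kadison's transitivity theorem, the C*-algebra of elements of $B_j^0$ reduced by $F$ maps onto $\BB(F)$. Let $\theta:\BB(F)\to B_j^0$ be a completely positive contractive lift into this algebra. Then $Y=(\theta\otimes\id)(p_x)\ge p_x$. Since $\lambda_q\circ\theta\le\Tr$, we have $(\lambda_q\otimes\id)(Y)\le\sigma$, where $\sigma=(\Tr\otimes\id)(p_x)\in\mathbb M_k$ has trace $1$. Applying \eqref{scalar} to the entries of $Y$ gives, as $\min\mathbf s\to\infty$,
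\[
\langle\rho_j^{\mathbf s}x,x\rangle\le\sum_q\langle Yq\zeta,q\zeta\rangle\le\Tr\big(\rho_j^{\mathbf s}(1\otimes\sigma)\big)+o(1)=\frac1k+o(1).
\]

In both cases $\|\rho_j\|\le1/k<\delta_n^2$, contradicting Step 3.
\end{proof}

\begin{corollary}
If $A$ is an infinite dimensional $SAW^*$-algebra and $m\ne n$, then no C*-completion of $A^{\odot m}$ is isomorphic to a C*-completion of $A^{\odot n}$.
\end{corollary}

\section{Products of simple $SAW^*$-algebras factor uniquely}

In this section $A_1,\dots,A_n$ are simple, unital, infinite dimensional Grothendieck C*-algebras, and
\[
D=A_1\otimes\dots\otimes A_n=B_1\otimes\dots\otimes B_m .
\]
Then $D$ and the $B_j$ are simple and unital. Write $A_S=\bigotimes_{i\in S}A_i$, with $A_\emptyset=\CC$. If each $B_j$ acts irreducibly on $H_j$, then $D$ acts irreducibly on $\cH=\bigotimes H_j$, and the algebras $M_i=A_i''$ are commuting tame factors.

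\begin{lemma}\label{infinite}
The irreducible representations of the $B_j$ can be chosen so that every $M_i$ is properly infinite.
\end{lemma}

\begin{proof}
Start with any choice, and fix $i$ and $\delta>0$. We claim that there is $\delta'>0$ such that for every unit vector $\zeta$ with $|\zeta|_\otimes>\delta$ and every nonzero $x\in(A_i)_+$, with support $f\in M_i$, some unit vector $\zeta'\in fM_i\zeta$ has $|\zeta'|_\otimes>\delta'$.

If $M_i$ is infinite, then $f\sim1$ because $x$ is full. Take an isometry $v\in fM_i$ and a product unit vector $\zeta_0$ with $|\langle\zeta_0,\zeta\rangle|>\delta$. The functional $\omega=\langle\,\cdot\,\zeta_0,v\zeta\rangle$ has $|\omega(v)|>\delta$ and $|\omega|_\otimes\le|v\zeta|_\otimes$. By Lemma \ref{uniform}, $\zeta'=v\zeta$ works.

Otherwise $M_i$ is a II$_1$ factor with trace $\tau$. Let $\delta_1$ be given by Lemma \ref{step} for $\delta$ and a diffuse abelian $N\subseteq M_i$. Negligible sequences are weakly null in $(M_i)_*$. Hence, by Akemann's theorem, there is $\delta'>0$ such that
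\[
\|\omega\|\le1,\quad v\in\Ball(M_i),\quad\tau(v^*v)\le\delta',\quad|\omega(v)|>\delta_1\quad\Longrightarrow\quad|\omega|_\otimes>\delta'.
\]
Take a finite partition $(q_\alpha)$ in $N$ with $\tau(q_\alpha)\le\min(\delta',\tau(f))$. Since $|T|_j^2\le\sum|T_\alpha|_\otimes^2$ for every family $T$, some $\zeta_1=q_\alpha\zeta/\|q_\alpha\zeta\|$ has $|\zeta_1|_\otimes>\delta_1$. Take $v\in fM_i$ with $v^*v=q_\alpha$, and a product unit vector $\zeta_0$ with $|\langle\zeta_0,\zeta_1\rangle|>\delta_1$. The implication above, for $\omega=\langle\,\cdot\,\zeta_0,v\zeta_1\rangle$, shows that $\zeta'=v\zeta_1$ works.

Applying the claim for $i=1,\dots,n$, we get $c>0$ such that for all supports $f_i$ of nonzero positive elements of $A_i$, some product vector state is at least $c$ on $f_1\cdots f_n$.

By Glimm's lemma, every nonzero hereditary subalgebra of $A_i$ contains $k$ orthogonal equivalent positive elements of norm one, for every $k$. Using functional calculus we therefore find positive $x_{i,k}\in A_i$ of norm one such that $x_{i,k}x_{i,k+1}=x_{i,k+1}$ and every tracial state of $A_i$ is at most $1/k$ on $x_{i,k}$. On the product of the state spaces of the $B_j$ consider
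\[
F(\phi_1,\dots,\phi_m)=\inf_k\,(\phi_1\otimes\dots\otimes\phi_m)(x_{1,k}\cdots x_{n,k}).
\]
This is a decreasing limit of continuous separately affine functions, each with maximum at least $c$. By compactness $\max F\ge c$. By Bauer's maximum principle, used in one variable at a time, $F$ is positive at some tuple of pure states. In the corresponding GNS representations each sequence $(x_{i,k})_k$ decreases to a nonzero element of $M_i$. That element would have trace zero if the factor $M_i$ were finite.
\end{proof}

Fix such representations. For one index $j$ write
\[
B=B_j,\quad K=H_j,\quad C=\bigotimes_{l\ne j}B_l,\quad H=\bigotimes_{l\ne j}H_l .
\]
We identify operators on $K$ and on $H$ with operators on $\cH=K\otimes H$. In this section $p$ and $q$, with or without indices, are finite rank projections on $H$. A bounded set $W\subseteq\BB(\cH)$ is \emph{$H$-tight} if
\[
\lim_{q\uparrow1}\,\sup_{x\in W}\|q^\perp xp\|=0\quad\text{for every }p,
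\]
and \emph{$K$-tight} is defined symmetrically. Each single element of $D$ is tight in both senses. So if the $q_k$ are orthogonal and $\zeta_k,\zeta_k'$ are unit vectors, the functionals $\langle q_k\cdot p\zeta_k,\zeta_k'\rangle$ tend to zero on $D$. Lemma \ref{basic} now shows that each single element of $M_i$ is $H$-tight, and that
\begin{equation}\label{hump}
\|q_kx_kp\|\to0\quad\text{for every bounded orthogonal sequence }(x_k)\text{ in }M_i .
\end{equation}
The same statements hold for $K$.

\begin{lemma}\label{dich}
For each $i$, $\Ball(M_i)$ is $H$-tight or $K$-tight.
\end{lemma}

\begin{proof}
Put $M=M_i$. It is tame for the decomposition $K\otimes H$, to which $|\cdot|_\otimes$ refers in this proof. Choose isometries $s_k\in M$ with $\sum s_ks_k^*=1$. Taking weak limits along a fixed free ultrafilter, define
\[
Z_q=\lim_ks_k^*qs_k,\qquad Z=\sup_qZ_q .
\]
Let $v$ be a unitary in some $M_l$. Then $s_kv=\tilde vs_k$, where $\tilde v=\sum s_kvs_k^*$ if $l=i$, and $\tilde v=v$ otherwise. Since $\tilde v^*$ is $H$-tight, for all $q$ and $\eps$ there is $q'$ with $\tilde v^*q\tilde v\le q'+\eps$. Hence $v^*Zv\le Z$, and likewise for $v^*$. By irreducibility $Z$ is a scalar $z$. Define $z'$ in the same way from $K$.

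Suppose $z=z'=0$, and let $\zeta$ be a product unit vector. We can choose $k_1<k_2<\cdots$ and orthogonal sequences of finite rank projections $r_l$ on $K$ and $q_l$ on $H$ with $\|(1-r_lq_l)s_{k_l}\zeta\|\le2^{-l}$. The isometries $t_d=d^{-1/2}\sum_{l\le d}s_{k_l}$ then satisfy $|t_d\zeta|_\otimes\le2d^{-1/2}$. The functionals $\langle\,\cdot\,\zeta,t_d\zeta\rangle$ are negligible and have norm one on $M$, contrary to Lemma \ref{uniform}. By symmetry we may assume $z>0$. We prove $H$-tightness from two claims.

\emph{Claim 1. For every $p$, $\|(z-Z_q)p\|\to0$ as $q\uparrow1$.} As $0\le z-Z_q\le1$, it suffices to consider $p(z-Z_q)p$. If this does not tend to zero, there are $\delta>0$ and orthogonal $q_l$ with $\|pZ_{q_l}p\|>\delta^2$. For each $d$ there is then a single $k$ with $\|q_ls_kp\|>\delta$ for all $l\le d$. For suitable unit vectors, $\omega_d=d^{-1}\sum_{l\le d}\langle q_l\cdot p\zeta_l,\zeta_l'\rangle$ satisfies $\omega_d(s_k)>\delta$. But $\sum_l\|q_lcp\|^2\le\Tr p$ for every contraction $c$ on $H$, so $|\omega_d|_\otimes\le(\Tr p/d)^{1/2}$. This contradicts Lemma \ref{uniform}.

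\emph{Claim 2. For all $q$ and $\eps>0$ there are $q'$ and $k_0$ such that $\|q'^\perp as_k^*q\|\le\eps$ for $a\in\Ball(M)$ and $k\ge k_0$.} Suppose not. Given $k_{l-1}$ and orthogonal $q_1,\dots,q_{l-1}$ with sum $P$, choose $q'$ with $\|q'^\perp s_l^*P\|\le\eps/2$. Choose $a$ and $k_l>k_{l-1}$ violating the inequality, and put $x_l=s_las_{k_l}^*$. Then
\[
\eps<\|q'^\perp s_l^*x_lq\|\le\eps/2+\|P^\perp x_lq\|,
\]
so $\|q_lx_lq\|>\eps/2$ for some $q_l\le P^\perp$. The $x_l$ are orthogonal, and this contradicts \eqref{hump}.

Given $p$ and $\eps$, choose $q$ with $\|(z-Z_q)p\|\le\eps$, and then $q'$ as in Claim 2. For $a\in\Ball(M)$ the operator $q'^\perp aZ_q$ is a weak limit of the operators $q'^\perp as_k^*qs_k$. So its norm is at most $\eps$, and $z\|q'^\perp ap\|\le2\eps$.
\end{proof}

An \emph{average over} a unital C*-algebra $A$ is a map $\Psi(x)=\sum a_l^*xa_l$, where the sum is finite, $a_l\in A$ and $\sum a_l^*a_l=1$.

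\begin{lemma}\label{average}
\leavevmode
\begin{enumerate}
\item If $\phi$ is a pure state of a simple unital C*-algebra $A$, then some net of averages over $A$ converges pointwise in norm on $A$ to $\phi(\cdot)1$.
\item If $\Ball(M_i)$ is $H$-tight for all $i\in S$, then for every $p$
\[
\lim_{q\uparrow1}\sup_\Psi\|p\Psi(q^\perp)p\|=0=\lim_{q\uparrow1}\sup_\Psi\|q^\perp\Psi(p)q^\perp\|,
\]
where $\Psi$ ranges over compositions of one average over each $A_i$, $i\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pure states can be excised \cite{AAP}: given $\eps>0$ and a finite set of elements $x$, there is a positive $h$ of norm one with $\|hxh-\phi(x)h^2\|<\eps$ on this set. Put $g=(h-1+\eps)_+$ and write $1=\sum y_l^*g^2y_l$. Then $a_l=gy_l$ has the form $hb_l$ with $\sum b_l^*b_l\le(1-\eps)^{-2}$. So $\|\sum a_l^*xa_l-\phi(x)\|\le\eps(1-\eps)^{-2}$.

(2) Consider first one average over $A_i$, and isometries $s_l\in M_i$ with orthogonal ranges. Let $P,P',R$ be projections and $\zeta=P\zeta$ a unit vector. Every $\sum\pm s_la_l$ is an isometry. Averaging over signs gives $\sum\|Rs_la_l\zeta\|^2\le\sup_a\|RaP\|^2$, where $a$ ranges over $\Ball(M_i)$. Writing $a_l=s_l^*(R+R^\perp)s_la_l$, we get
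\[
\|P\Psi(P')P\|^{1/2}\le\sup_a\|RaP\|+\sup_a\|P'aR^\perp\| .
\]
Take $(P,R,P')$ to be $(p,q_1^\perp,q^\perp)$ or $(q^\perp,q_1,p)$, choosing first $q_1$ and then $q$ large. This gives both limits. They pass to compositions by the inequality $y\le2(q_1yq_1+q_1^\perp yq_1^\perp)$, applied to $y=\Psi(q^\perp)$ and $y=\Psi(p)$.
\end{proof}

Let $S_j$ be the set of $i$ for which $\Ball(M_i)$ is $H$-tight. Write $A=A_{S_j}$, and let $A^c$ be the product of the remaining $A_i$.

\begin{lemma}\label{morita}
There is a decomposition $\cH=L\otimes L'$, with $A$ acting on $L$ and $A^c$ on $L'$, such that $B\otimes\KK(H)=A\otimes\KK(L')$.
\end{lemma}

\begin{proof}
Put $\cJ=B\otimes\KK(H)$, $N=(A^c)''$ and $J=\cJ\cap N$. We first show $J\ne0$. By Lemma \ref{average}(1), a net $\Psi_\lambda$ of compositions as in Lemma \ref{average}(2) converges pointwise on $D$ to a slice map $E:D\to A^c$.

Let $x=b\otimes e$, where $b\in B$ and $e=pep$ are contractions, and let $\eps>0$. For all large $q$ we have $\|q^\perp\Psi_\lambda(p)q^\perp\|\le\eps^2$ for every $\lambda$. The Schwarz inequality then gives $\|\Psi_\lambda(x)-q\Psi_\lambda(x)q\|\le2\eps$. Choose $q'$ with $\|q\Psi_\lambda(q'^\perp)q\|\le\eps^2$ for every $\lambda$. By Kaplansky's density theorem there is $c\in\Ball(C)$ with $\|(c-e)q'\|\le\eps$. Then $\|\Psi_\lambda(b\otimes(c-e))q\|\le3\eps$, and so
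\[
\|\Psi_\lambda(x)-q\Psi_\lambda(b\otimes c)q\|\le5\eps\quad\text{for every }\lambda .
\]
Thus $\Psi_\lambda(x)$ converges in norm, and its limit $E(x)$ is within $5\eps$ of $qE(b\otimes c)q\in\cJ$. Since $q$ can be arbitrarily large, $E(x)$ is also a weak limit of contractions $E(b\otimes c)\in A^c$. Hence $E(x)\in J$. By Lemma \ref{average}(2), $pE(q)p\to p$ as $q\uparrow1$, so $J\ne0$.

The space $\cspan AJ$ is a nonzero closed $D$-bimodule in $\cJ$. By Kaplansky's theorem it is an ideal of $\cJ$, so it equals $\cJ$.

By Lemma \ref{dich}, the same argument shows that $(\KK(K)\otimes C)\cap A''$ contains some positive $y'\ne0$. Then $yy'$ is compact for all $y\in J$. Taking spectral projections, we find nonzero projections $g\in N$ and $g'\in N'$ with $gg'$ of finite rank. Multiplication by $g'$ is injective on the factor $N$, so $gNg$ is finite dimensional and $N$ is of type I. Write $\cH=L\otimes L'$ with $N=1\otimes\BB(L')$. The compactness of $yy'$ forces $J\subseteq1\otimes\KK(L')$. Equality holds because $J$ is a nonzero closed bimodule over $A^c$, which is irreducible on $L'$.
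\end{proof}

\begin{theorem}\label{unique}
Let $A_1,\dots,A_n$ be simple, unital, infinite dimensional C*-algebras which are $SAW^*$-algebras or, more generally, Grothendieck spaces. Suppose that $A_1\otimes\dots\otimes A_n\cong B_1\otimes\dots\otimes B_m$ for some C*-algebras $B_j$. Then there is a partition of $\{1,\dots,n\}$ into possibly empty sets $S_1,\dots,S_m$ such that $B_j$ is stably isomorphic to $\bigotimes_{i\in S_j}A_i$ for every $j$.
\end{theorem}

\begin{proof}
By Lemma \ref{morita} the unital algebras $B_j$ and $A_{S_j}$ are Morita equivalent, hence stably isomorphic. It remains to see that the $S_j$ form a partition. If $i$ lies in no $S_j$, then $\Ball(M_i)$ is $H_j$-tight for all $j$. If $i$ lies in two of them, then $\Ball(M_i)$ is tight for two groups of coordinates which together include every coordinate. In either case $\Ball(M_i)\zeta$ is totally bounded for a product unit vector $\zeta$. But this set contains an orthonormal sequence, since $M_i$ is properly infinite.
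\end{proof}

\begin{corollary}
Two finite minimal tensor products of simple, unital, infinite dimensional $SAW^*$-algebras can be isomorphic only if their factors agree up to order and stable isomorphism.
\end{corollary}

\begin{proof}
No $S_j$ is empty, and $m=n$ by Theorem \ref{count}.
\end{proof}

\section{Automorphisms of tensor powers of the Calkin algebra split}

We keep the notation of the previous section, and assume in addition that each $A_i$ has the following property.
\begin{enumerate}
\item[(P)] Every nonzero hereditary subalgebra contains a nonzero projection, and every decreasing sequence of nonzero projections has a nonzero projection below it.
\end{enumerate}
A purely infinite simple algebra which is countably degree-1 saturated in the sense of \cite{FH} has (P). Indeed, for such a sequence $(f_k)$ saturation gives an element $x$ of norm one with $f_kx=x$ for all $k$. This covers $\cQ$ and ultraproducts of unital purely infinite simple algebras over free ultrafilters on $\NN$. It also covers all simple coronas of $\sigma$-unital simple algebras, which are purely infinite by \cite{Lin}.

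For $\omega\in\BB(K)_*$ let $T_\omega=\omega\otimes\id:D\to C$. For fixed $d\in D$ the set $\{T_\omega d:\|\omega\|\le1\}$ is totally bounded. Given a C*-subalgebra $C_0\subseteq C$, let $D(C_0)$ be the set of $d\in D$ with $T_\omega d\in C_0$ for all $\omega$. It is a C*-algebra: by $K$-tightness, a slice of $dd'$ by a vector functional is a norm limit of sums of products of slices of $d$ and $d'$.

\begin{lemma}\label{separable}
There is a separable $C_0\subseteq C$ with $A\subseteq D(C_0)$.
\end{lemma}

\begin{proof}
It suffices to treat one $A_i$ with $i\in S_j$. We first show that each $T_\omega$ is weakly compact on $A_i$. We may assume $\omega=\langle\,\cdot\,\eta,\eta'\rangle$. Let $r$ be the projection of $K$ onto $\CC\eta$. If weak compactness fails, Pfitzner's theorem gives $\delta>0$ and orthogonal contractions $x_l\in A_i$ with $\|x_lr\|>\delta$. Let $s_k\in M_i$ be isometries with orthogonal ranges. For each $\zeta\in\cH$ the sequence $s_k\zeta$ is weakly null, so $H$-tightness implies $\|r's_k\zeta\|\to0$ for every finite rank projection $r'$ on $K$. We can therefore choose $k_1<k_2<\cdots$ and orthogonal finite rank projections $r_l$ on $K$ with $\|r_ls_{k_l}x_lr\|>\delta$. This contradicts \eqref{hump} for $K$.

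Next let $f\in A_i$ be a nonzero projection and $\eps>0$. We claim that there are a nonzero projection $f'\le f$ and a finite dimensional $V\subseteq C$ such that $\dist(T_\omega a,V)\le\eps$ whenever $\|\omega\|\le1$ and $a\in\Ball(f'A_if')$. Suppose not, and take orthogonal nonzero projections $f_k\le f$. Recursively choose $a_k\in\Ball(f_kA_if_k)$ and contractive functionals $\omega_k\in\BB(K)_*$ and $\psi_k\in C^*$ with
\[
\psi_k(T_{\omega_k}a_k)>\eps,\qquad\psi_k(T_{\omega_l}a_l)=0\quad(l<k).
\]
By weak compactness we may pass to a subsequence so that $(\psi_k)$ converges pointwise on each $T_{\omega_l}(A_i)$. For $a\in A_i$ the convergence is uniform on the totally bounded set $\{T_{\omega_l}a:l\in\NN\}$. Hence $\theta_k=(\psi_k-\psi_{k+1})\circ T_{\omega_k}$ tends to zero pointwise on $A_i$. But $\theta_k(a_k)>\eps$, contrary to Lemma \ref{basic} applied in $A_i^{**}$.

The claim and (P) give a nonzero projection $f\in A_i$ such that the slices of $fA_if$ lie in a separable space. Since $A_i$ is simple and unital, it is generated by $fA_if$ and finitely many other elements.
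\end{proof}

\begin{lemma}\label{corner}
There are nonzero projections $f\in A$ and $p\in B$ and an isomorphism $\rho:fAf\to pBp$ such that $\rho(a)f=pa$ in $D$ for all $a\in fAf$.
\end{lemma}

\begin{proof}
Take $C_0$ from Lemma \ref{separable}, and a separable subspace $H_0\subseteq H$ on which no nonzero element of $C_0$ vanishes. Let $P_0$ be the projection onto $H_0$. Taking slices, we see that
\begin{equation}\label{faithful}
d\in D(C_0),\quad P_0d=0\quad\Longrightarrow\quad d=0 .
\end{equation}

By Lemma \ref{morita} there are separable C*-subalgebras $G_i\subseteq A_i$ with $1\otimes\KK(H_0)\subseteq(\bigotimes_{i\in S_j}G_i)\otimes\KK(L')$. If $e\in A_i$ is a nonzero projection, $x=x^*\in A_i$ and $\eps>0$, then functional calculus in $eA_ie$ and (P) give a nonzero projection $e'\le e$ with $\dist(e'xe',\CC e')\le\eps$. Iterating this and using (P) again, we get a nonzero projection $e_i\in A_i$ with $e_iG_ie_i\subseteq\CC e_i$. Put $f=\bigotimes_{i\in S_j}e_i$. For $\xi,\xi'\in H_0$ let $w_{\xi,\xi'}$ be the operator $\langle\,\cdot\,,\xi'\rangle\xi$ on $H$. On $L\otimes L'$ we have
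\[
fw_{\xi,\xi'}f=f\otimes t_{\xi,\xi'}\quad\text{for some }t_{\xi,\xi'}\in\KK(L').
\]

By \eqref{faithful} there is a unit vector $\xi\in H_0$ with $t_{\xi,\xi}\ne0$. Choose $\lambda>0$ and a rank one projection $g$ on $L'$ with $t_{\xi,\xi}g=\lambda g$, and put $s=\lambda^{-1/2}w_{\xi,\xi}(f\otimes g)\in B\otimes\KK(H)$. Then $s^*s=f\otimes g$, and $ss^*=pw_{\xi,\xi}$ for a projection $p\in B$. By Lemma \ref{morita}, the formula $sas^*=\rho(a)w_{\xi,\xi}$ defines an isomorphism of $fAf$ onto $pBp$.

Let $a\in fAf$, $\xi'\in H_0$ and $w=w_{\xi,\xi'}$. The operator $s^*wf=\lambda^{-1/2}f\otimes gt_{\xi,\xi'}$ commutes with $a$, so
\[
w\rho(a)f=sas^*wf=ss^*wfa=wpa .
\]
Thus $P_0(\rho(a)f-pa)=0$. As $D(C_0)$ is a left $B$-module containing $A$, \eqref{faithful} applies.
\end{proof}

\begin{theorem}\label{split}
Let $A_1,\dots,A_n$ be as in Theorem \ref{unique} and have property {\rm(P)}. Let $\Phi:\bigotimes_{i\le n}A_i\to\bigotimes_{j\le m}B_j$ be an isomorphism. Then there are a partition $S_1,\dots,S_m$ of $\{1,\dots,n\}$, nonzero projections $f_j\in A_{S_j}$ and $p_j\in B_j$, isomorphisms $\rho_j:f_jA_{S_j}f_j\to p_jB_jp_j$, and $v\in\bigotimes B_j$ with $v^*v=\Phi(\bigotimes f_j)$ and $vv^*=\bigotimes p_j$, such that
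\[
v\,\Phi(a_1\otimes\dots\otimes a_m)\,v^*=\rho_1(a_1)\otimes\dots\otimes\rho_m(a_m)\qquad(a_j\in f_jA_{S_j}f_j).
\]
\end{theorem}

\begin{proof}
Identify the two products by $\Phi$, and take $f_j,p_j,\rho_j$ from Lemma \ref{corner}. Put $f=\prod f_j$, $p=\prod p_j$, $F_j=f_jA_{S_j}f_j$ and
\[
Y_j=\{y\in pDf:\rho_j(a)y=ya\text{ for all }a\in F_j\}.
\]
We have $\rho_j(a)p_jf_j=p_jf_ja$ for $a\in F_j$. Also $p_jf_j\ne0$, since in the proof of Lemma \ref{corner} we have $ss^*f(1\otimes g)=\lambda^{1/2}s$. So $Y_j$ contains $pc\,p_jf_j\,a'f$ for all $c\in\bigotimes_{l\ne j}B_l$ and $a'\in\bigotimes_{i\notin S_j}A_i$. As these two algebras are simple, not all such elements vanish. Now $\cspan Y_jF_j$ is a nonzero closed $pDp$--$fDf$ bimodule, so by simplicity of $D$
\begin{equation}\label{span}
pDf=\cspan Y_jF_j .
\end{equation}

Let $\phi$ be a pure state of $F_j$, and take averages $x\mapsto\sum a_l^*xa_l$ over $F_j$ converging to $\phi(\cdot)f_j$. The contractions $y\mapsto\sum\rho_j(a_l^*)ya_l$ of $pDf$ converge at $y_0a$ to $\phi(a)y_0$, for $y_0\in Y_j$ and $a\in F_j$. By \eqref{span} they converge pointwise to a map $E_\phi:pDf\to Y_j$. This map leaves each $Y_k$, $k\ne j$, invariant. If $y\ne0$, then \eqref{span} gives $y_0\in Y_j$ with $y_0^*y\ne0$. Hence
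\[
y_0^*E_\phi(y)=f_j\otimes(\phi\otimes\id)(y_0^*y)
\]
is nonzero for some pure $\phi$. Applying this for $j=1,\dots,m$ in turn produces a nonzero $v\in\bigcap_jY_j$. Then $v^*v$ and $vv^*$ are central in the simple algebras $fDf$ and $pDp$, so a scalar multiple of $v$ is as required.
\end{proof}

\begin{corollary}
Every automorphism of $\cQ^{\otimes n}$ has the form
\[
\operatorname{Ad}u\circ(\alpha_1\otimes\dots\otimes\alpha_n)\circ\sigma,
\]
where $u\in\cQ^{\otimes n}$ is unitary, the $\alpha_i$ are automorphisms of $\cQ$, and $\sigma$ permutes the factors. Moreover $\Out(\cQ^{\otimes n})\cong\Out(\cQ)^n\rtimes\mathfrak S_n$. Under the Open Colouring Axiom, $\Out(\cQ^{\otimes n})\cong\mathfrak S_n$.
\end{corollary}

\begin{proof}
In Theorem \ref{split} each $S_j$ is nonempty, hence a singleton. Every nonzero projection of $\cQ$ is the range projection of an isometry, so we may conjugate to make all $f_j$ and $p_j$ equal to $1$. This gives the stated form.

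Suppose that $(\alpha_1\otimes\dots\otimes\alpha_n)\circ\sigma=\operatorname{Ad}u$. Let $W$ be the unit ball of the $i$-th factor and $j\ne i$. Approximating $u$ by a finite sum of elementary tensors shows that a slice map onto the $j$-th factor sends $uWu^*$ to a totally bounded set. So $uWu^*$ is not the unit ball of the $j$-th factor, and $\sigma$ is trivial. A nonzero slice $y$ of $u$ in the $i$-th factor now satisfies $\alpha_i(a)y=ya$ for all $a\in\cQ$. It is therefore a multiple of a unitary, and $\alpha_i$ is inner. This identifies $\Out(\cQ^{\otimes n})$. The last assertion follows from Farah's theorem \cite{Finn} that the Open Colouring Axiom makes every automorphism of $\cQ$ inner.
\end{proof}

Theorems \ref{count} and \ref{unique} do not need property (P). We have not been able to decide whether it can be dropped from Theorem \ref{split}. We also leave open the description of arbitrary $*$-homomorphisms from an $SAW^*$-algebra into a tensor product, which is the most general form of the question at the end of \cite{Gh}.

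\end{document}
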